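\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\noi}{\noindent}
\newcommand{\uu}{\underline}
\newcommand{\proof}{\noindent {\bf Proof:\ }}
\newcommand{\proofOf}[1]{\noindent {\bf Proof of #1:\ }}
\newcommand{\qed}{\hfill\rule{.5\baselineskip}{.55\baselineskip}}

\title{A short proof of the explicit solution for a tandem network\\
control problem in the large deviation regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider risk-sensitive control of buffer overflow for queues in tandem.
As the buffers grow, the normalized cost converges to the viscosity solution
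of a Hamilton-Jacobi-Bellman partial differential equation (PDE). Atar, Dupuis
and Shwartz showed that this solution is a minimum of affine functions, one
for each station. We give a short proof of their theorem, for any number of
stations and with no added restriction on the parameters. The original proof
classifies the extreme points of a family of state-dependent polytopes. Here
they are replaced by two inequalities, which say that the solution is monotone
in the free buffer space and homogeneous in it, and by concavity on one fixed
simplex. The same estimate gives uniqueness among continuous functions, so
that the proof relies on no earlier result about the network or the PDE.
\end{abstract}

\section{Introduction}

In \cite{ads}, Atar, Dupuis and Shwartz studied Markovian networks with finite
buffers in which service is controlled so as to postpone overflow. The cost is
$E_xe^{-c\sigma}$, where $\sigma$ is the time of the first overflow and $c>0$.
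This criterion is dominated by rare early overflows, and it is connected with
robustness to modeling errors \cite{djp}. They proved that under a large
deviation scaling the optimal cost has a limit, characterized by a PDE. In the
sequel \cite{tandem} they solved the PDE for $J$ queues in tandem. The solution
is
\[
V(x)=\min_{1\le k\le J}\beta_k\sum_{i=1}^k(z_i-x_i),
\]
where $x_i$ is the length of queue $i$, $z_i$ is its buffer size, and $\beta_k$
is the root of a scalar equation associated with station $k$.

The formula is simple, but its verification in \cite{tandem} is involved. The
difficulty lies in the inequality for superdifferentials, at states where
several of the affine functions agree and several queues are empty or full.
The purpose of this paper is to show that these states need no separate
treatment. Let $p$ be a superdifferential at which the boundary condition does
not already give what is required. Then $r=-p$ satisfies
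\begin{equation}\label{eq:two}
r\ge0,\qquad r\cdot(z-x)\le V(x),
\end{equation}
and this is all we need to know about it. Indeed, replacing the coordinates of
$r$ by their running minimum does not increase the Hamiltonian, and by
\eqref{eq:two} it produces a point of a fixed simplex. On that simplex the
Hamiltonian is concave, and its values at the vertices are $c,0,\ldots,0$.

The closest earlier work is \cite{tandem}, which contains the only previous
proof known to us. The formula is due to that paper, as are two ideas that we
retain and describe in Section \ref{sec:compare}. Explicit solutions for
robust control of networks under other costs were obtained by Dupuis
\cite{dup} and Day \cite{day}. Minima of affine functions also serve as
subsolutions in the work of Dupuis, Sezer and Wang \cite{dsw} on importance
sampling for uncontrolled networks. For a finite horizon risk-sensitive
problem with parallel servers see Atar, Goswami and Shwartz \cite{ags}.

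Section 2 describes the model and the PDE and states the theorem. Section 3
comments on its meaning and compares the two proofs. The proof is in Section 4.

Notation: We write $\vee$ for maximum, $\wedge$ for minimum, and $a^+=a\vee0$.
Inequalities between vectors are coordinatewise. The unit vectors of $\R^J$
are $e_1,\ldots,e_J$. By convention $e_{J+1}=0$, and $p_{J+1}=0$ for every
$p\in\R^J$. A maximum over the empty set is $-\infty$, and a minimum over it
is $+\infty$.

\section{Model and preliminaries}

\noi\uu{\bf The queueing network control problem.}
Customers enter queue $1$ at rate $\la>0$ and visit stations $1,\ldots,J$ in
this order. Station $i$ has service rate $\mu_i>0$, and a service there changes
the vector of queue lengths by $-\gamma_i$, where
\[
\gamma_i=e_i-e_{i+1},\qquad i=1,\ldots,J.
\]
The control takes values $u\in U=[0,1]^J$. The scaled state process $X^n$
jumps by $e_1/n$ at rate $n\la$ and, when $X^n_i>0$, by $-\gamma_i/n$ at rate
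$nu_i\mu_i$. Given buffer sizes $z_i>0$, let
\[
\bar G=\{x\in\R^J:0\le x\le z\},\qquad G=\{x\in\bar G:x_1<z_1\},
\]
and let $\sigma^n$ be the exit time of $X^n$ from $G$. For $c>0$, the value
function is
\[
V^n(x)=-\inf n^{-1}\log E_xe^{-nc\sigma^n},\qquad
x\in G^n=G\cap n^{-1}\Z_+^J,
\]
with the infimum taken over nonanticipating controls.

\medskip
\noi\uu{\bf The domain and its boundary.}
Denote the interior of $G$ by $G^o$. The boundary consists of
\[
\pl_oG=\bar G\setminus G,\qquad
\pl_cG=\{x\in G:x_i=z_i\text{ for some }i>1\},
\]
and a remainder $\pl_+G$, on which some queue is empty and none is full. Thus
$G\setminus\pl_cG$ is the set of $x\in\bar G$ with $x_i<z_i$ for all $i$. Let
$I(x)=\{i:x_i=0\}$.

\medskip
\noi\uu{\bf The Hamiltonian, PDE and viscosity solutions.}
With $l(a)=a\log a-a+1$, the Hamiltonian is
\[
H(p)=\sup_{u\in U}\ \inf_{\bar\la,\bar\mu_i\ge0}
\Big\{c+\bar\la p_1+\la l(\bar\la/\la)
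+\sum_{i=1}^Ju_i\big[-\bar\mu_i\gamma_i\cdot p
+\mu_il(\bar\mu_i/\mu_i)\big]\Big\}.
\]
Since $\inf_{a\ge0}[aq+l(a)]=1-e^{-q}$, this is the continuous function
\begin{equation}\label{eq:H}
H(p)=c+\la(1-e^{-p_1})+\sum_{i=1}^J\mu_i(1-e^{\gamma_i\cdot p})^+.
\end{equation}
The PDE, for an unknown function $W$, is
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
H(DW(x))=0, & x\in G^o,\\
DW(x)\cdot\gamma_i=0, & i\in I(x),\ x\in\pl_+G,\\
W(x)=0, & x\in\pl_oG.
\end{array}\right.
\end{equation}
A vector $p$ belongs to the set of superdifferentials $D^+W(x)$ if
\[
W(y)\le W(x)+p\cdot(y-x)+o(|y-x|)\quad\text{as $y\to x$, $y\in\bar G$},
\]
and to the set of subdifferentials $D^-W(x)$ if the reverse inequality holds.
The notion of solution is that of \cite[Definition 1]{tandem}.

\begin{definition}
A continuous function $W:\bar G\to\R$ is a viscosity solution to
\eqref{eq:pde} if it vanishes on $\pl_oG$ and
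\begin{align}
H(p)\vee\max_{i\in I(x)}p\cdot\gamma_i&\ge0,
&&p\in D^+W(x),\ x\in G,\label{eq:up}\\
H(p)\wedge\min_{i\in I(x)}p\cdot\gamma_i&\le0,
&&p\in D^-W(x),\ x\in G\setminus\pl_cG.\label{eq:down}
\end{align}
\end{definition}

The next result, from \cite{ads} and stated in this form in
\cite[Theorem 1]{tandem}, links the PDE to the network. It is not used in our
proof.

\begin{theorem}\label{th:limit}
Equation \eqref{eq:pde} has exactly one Lipschitz viscosity solution $W$, and
$V^n(x_n)\to W(x)$ whenever $x_n\in G^n$ and $x_n\to x\in G$.
\end{theorem}

Let $\beta_k$ be the positive root of
\begin{equation}\label{eq:beta}
c+\la(1-e^{\beta_k})+\mu_k(1-e^{-\beta_k})=0.
\end{equation}
There is exactly one, because the left side is concave in $\beta_k$, equals
$c$ at zero, and tends to $-\infty$. (For $\la=0$ there is none, so $\la>0$ is
implicit in \cite{tandem} as well.) Put $b_k=\beta_k(e_1+\cdots+e_k)$, so that
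\begin{equation}\label{eq:dual}
\gamma_i\cdot b_k=\beta_k1_{\{i=k\}}.
\end{equation}
We prove the following, which is Theorem 2 of \cite{tandem}.

\begin{theorem}\label{th:tandem}
For every $c>0$, the unique viscosity solution to \eqref{eq:pde} is
\begin{equation}\label{eq:V}
V(x)=\min_{k=1,\ldots,J}b_k\cdot(z-x).
\end{equation}
\end{theorem}

\section{Some remarks}

\subsection{Interpretation}

At an interior point where $V$ is differentiable, $DV=-b_k$ for some $k$. By
\eqref{eq:dual}, the supremum defining $H(-b_k)$ is attained exactly when
$u_k=1$. In the terminology of \cite{tandem}, station $k$ is the bottleneck at
that point.

The two inequalities in \eqref{eq:two} reflect elementary properties of
\eqref{eq:V}. The first is that removing customers does not decrease $V$. The
second is that shrinking the free space in every buffer by a common factor
shrinks $V$ by that factor. The latter operation moves the state toward the
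corner $z$, and it keeps the state in $\bar G$ no matter which queues are empty
or full. This is why the faces of the rectangle do not have to be enumerated.

\subsection{Comparison with the original proof}\label{sec:compare}

The proof of \eqref{eq:up} in \cite[Section 4]{tandem} has four stages. The
ordering of the service rates is used to restrict the minimum in \eqref{eq:V}
to a state-dependent set of indices. The superdifferentials are parametrized
by convex weights and boundary normals. Under the additional constraints
$\gamma_i\cdot p\le0$, the extreme points of the parameter set are classified,
and the Hamiltonian is evaluated at each. Finally, the additional constraints
are removed by backward induction.

Two ideas from that argument appear in Lemma \ref{lem:key} below. One is to
use concavity of $H$ on the cone where all $\gamma_i\cdot p\le0$. The other is
to move $p$ into this cone without increasing $H$; our running minimum is a
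closed form of the modification made there one coordinate at a time. The new
ingredient is \eqref{eq:two}. It survives the modification, and it makes the
index sets, the parametrization and the classification of extreme points
unnecessary. The service rates are never compared with one another.

For uniqueness, \cite{tandem} appeals to \cite{ads}. A reader who does the
same may skip the last part of Section 4, which is included to make the paper
self-contained. The devices used in that part are standard \cite{barcap}:
passing to strict inequalities, as in Ishii \cite{ishii}, and a penalization
that keeps the extremum away from the state constraint, as in Soner
\cite{son}.

\section{Proof of the main result}

Throughout, $V$ is the function \eqref{eq:V}. It is Lipschitz, positive on $G$
and zero on $\pl_oG$. Define
\[
h(r)=c+\la(1-e^{r_1})+\sum_{i=1}^J\mu_i(1-e^{-\gamma_i\cdot r}),
\qquad r\in\R^J.
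\]
This function is concave, and $H(-r)=h(r)$ when $\gamma_i\cdot r\ge0$ for all
$i$. By \eqref{eq:beta} and \eqref{eq:dual},
\begin{equation}\label{eq:vertices}
h(0)=c,\qquad H(-b_k)=h(b_k)=0,\quad k=1,\ldots,J.
\end{equation}

\begin{lemma}\label{lem:key}
Let $x\in G$, $r\ge0$ and $r\cdot(z-x)\le V(x)$. Then
\[
H(-r)\ge c\left(1-\frac{r\cdot(z-x)}{V(x)}\right)\ge0.
\]
\end{lemma}
\proof
Let $s_i=r_1\wedge\cdots\wedge r_i$ for $i\le J+1$; thus $s_{J+1}=0$. Then
$s_1=r_1$ and
\[
0\le s_i-s_{i+1}=(s_i-r_{i+1})^+\le(r_i-r_{i+1})^+,
\]
so $H(-r)\ge h(s)$ by \eqref{eq:H}. Moreover, $s=\sum_k\theta_kb_k$ with
$\theta_k=(s_k-s_{k+1})/\beta_k\ge0$, and
\[
V(x)\sum_k\theta_k\le\sum_k\theta_k\,b_k\cdot(z-x)
=s\cdot(z-x)\le r\cdot(z-x)\le V(x).
\]
Hence $s$ is a convex combination of $0,b_1,\ldots,b_J$. Concavity and
\eqref{eq:vertices} give $h(s)\ge c(1-\sum_k\theta_k)$, and the claim follows
from the last display.
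\qed

\bigskip
\proofOf{Theorem~\ref{th:tandem}}
Call a vector $a\ne0$ admissible at $x$ if $x+ta\in\bar G$ for all small
$t>0$. We test the definitions of $D^\pm V(x)$ along such directions.

\medskip
\noi\uu{\it Verifying the PDE for superdifferentials.}
Let $x\in G$ and $p\in D^+V(x)$. In proving \eqref{eq:up} we may assume that
$p\cdot\gamma_i<0$, that is, $p_i<p_{i+1}$, for all $i\in I(x)$. For
$i\notin I(x)$, the direction $-e_i$ is admissible and $V(x-te_i)\ge V(x)$, so
$p_i\le0$. Descending from $p_{J+1}=0$, we conclude that $p\le0$. The
direction $z-x$ is also admissible, and $V(x+t(z-x))=(1-t)V(x)$, so
$-p\cdot(z-x)\le V(x)$. Lemma \ref{lem:key} with $r=-p$ gives $H(p)\ge0$.

\medskip
\noi\uu{\it Verifying the PDE for subdifferentials.}
Let $x\in G\setminus\pl_cG$ and $p\in D^-V(x)$. In proving \eqref{eq:down} we
may assume that $p\cdot\gamma_i>0$ for all $i\in I(x)$. Let $k$ attain the
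minimum in \eqref{eq:V}. Since $V(x+ta)\le V(x)-t\,b_k\cdot a$, we have
$(p+b_k)\cdot a\le0$ for every admissible $a$. The $J$ numbers
$(p+b_k)\cdot\gamma_i$ are therefore nonnegative: for $i\notin I(x)$ because
$-\gamma_i$ is admissible, and for $i\in I(x)$ by our assumption and
\eqref{eq:dual}. Their sum is $(p+b_k)\cdot e_1$, which is nonpositive because
$e_1$ is admissible. So they all vanish. As the $\gamma_i$ form a basis,
$p=-b_k$, and $H(p)=0$ by \eqref{eq:vertices}.

This proves that $V$ is a viscosity solution to \eqref{eq:pde}.

\medskip
\noi\uu{\it Uniqueness.}
Let $W$ be any viscosity solution. Set $w=(J,J-1,\ldots,1)$, so that
$\gamma_i\cdot w=1$ for all $i$.

\smallskip
\noi\uu{\it Step 1: $W\le V$.}
Fix $k$ and $\theta>1$. By concavity and \eqref{eq:vertices},
$H(-\theta b_k)=h(\theta b_k)<0$. For small $\delta>0$, the vector
$p=-\theta b_k-\delta w$ therefore has $H(p)<0$ and $p\cdot\gamma_i<0$ for all
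$i$. By \eqref{eq:up}, it lies in $D^+W(x)$ for no $x\in G$. Hence the maximum
of $W(x)+p\cdot(z-x)$ over $\bar G$ is attained on $\pl_oG$, where this
function is nonpositive. Letting $\delta\downarrow0$ and then
$\theta\downarrow1$ gives $W(x)\le b_k\cdot(z-x)$ on $\bar G$.

\smallskip
\noi\uu{\it Step 2: $W\ge V$.}
If this fails, then by continuity there are $\xi\in G^o$ and $v>0$ with
$W(\xi)<v<V(\xi)$. Put $\eta=z-\xi$. The set $R=\{r\ge0:r\cdot\eta\le v\}$ is
compact, and $H(-r)>0$ on $R$ by Lemma \ref{lem:key}. Choose $\delta>0$ so
small that
\[
H(\delta w-r)>0\quad\text{for all }r\in R,\qquad
W(\xi)+\delta w\cdot\eta<v.
\]
For $n\in\N$, let $(x^n,t^n)$ minimize over $\bar G\times[0,1]$ the function
\[
\Phi_n(x,t)=W(x)+\delta w\cdot(z-x)-vt+\frac n2|d(x,t)|^2,
\]
where $d_1=x_1-z_1+t\eta_1$ and $d_i=(x_i-z_i+t\eta_i)^+$ for $i\ge2$. The
value $\Phi_n(\xi,1)$ is negative and independent of $n$. Thus any limit point
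$(x^*,t^*)$ of the minimizers satisfies
\[
d(x^*,t^*)=0,\qquad W(x^*)+\delta w\cdot(z-x^*)<vt^*.
\]
If $t^*=0$, the first relation puts $x^*$ in $\pl_oG$, and the second fails.
So $t^*>0$, $x^*\le z-t^*\eta$ and $x_1^*\ge\xi_1>0$. We can therefore fix $n$
such that $(x,t)=(x^n,t^n)$ has $t>0$, $x_1>0$ and $x\in G\setminus\pl_cG$.

Let $r=nd(x,t)$ and $p=\delta w-r$. Since $|d|^2$ is continuously
differentiable, minimality in $x$ gives $p\in D^-W(x)$. Minimality in $t$,
which can be decreased, gives $r\cdot\eta\le v$. If $r_1\ge0$ then $r\in R$,
and if $r_1<0$ then $p_1>0$ and $H(p)\ge c$ by \eqref{eq:H}. In either case
$H(p)>0$. Finally, if $i\in I(x)$ then $i\ge2$ and $r_i=0$, so that
$p\cdot\gamma_i=\delta+r_{i+1}>0$. This contradicts \eqref{eq:down}.
\qed

\end{document}
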